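\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\der{\partial}
\def\ra{\rightarrow}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\mI{\mathbb{I}}
\def\mK{\mathbb{K}}
\def\bA{{\bf A}}
\def\bP{{\bf P}}
\def\Ga{{\bf G}_a}
\def\CC{{\cal C}}
\def\CD{{\cal D}}
\def\CE{{\cal E}}
\def\CF{{\cal F}}
\def\CO{{\cal O}}
\def\CV{{\cal V}}
\def\oX{\overline{X}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Spec{{\rm Spec}}
\def\CH{{\rm CH}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\gr{{\rm gr}}
\def\coker{{\rm coker}}
\def\id{{\rm id}}

\begin{document}


\title{Commutative subalgebras of the Weyl algebras and zero-cycles at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

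\maketitle

\begin{abstract}
Let $F$ be a very general form of degree $e$ in $d+1\geq 3$
variables. It is proved that
$$\C [x_0,\ldots ,x_d]/(F-1)\;\; \text{embeds in a Weyl algebra}
\;\; \Longleftrightarrow \;\; e\leq 2d-1.$$
For $e\geq 2d$, every solution of $F(L_0,\ldots ,L_d)=1$ in
commuting differential operators with polynomial coefficients, in
any number of variables, is scalar. For an {\em arbitrary}
nonsingular ternary form, an embedding exists iff the curve $F=0$
has a point $q$ such that $\CO (1)(-eq)$ is a {\em torsion} line
bundle. A similar criterion holds for the complement of a smooth
curve in any smooth projective surface of Picard number one. These
results follow from two theorems that are valid in every dimension:
an obstruction to embeddings, which lies in the Chow group of the
divisor at infinity, and a construction of embeddings from families
of curves with one point at infinity.

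$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item An obstruction in the Chow group of the boundary.
\item Smooth morphisms from affine spaces.
\item A family of vector bundles without cohomology.
\item The embedding theorem.
\item Criteria of embeddability.
\end{enumerate}
\end{abstract}

\section{Introduction}\label{INTRO}

Throughout, the ground field is $\C$ and homomorphisms of algebras
are unital; $P_n:=\C [x_1,\ldots ,x_n]$;
$A_n:=\C\langle x_1,\ldots ,x_n,\der_1,\ldots ,\der_n\rangle$ is the
Weyl algebra, and `$\deg$' is its total (Bernstein) degree; $\mI_n$
is the algebra of polynomial integro-differential operators;
$\bA^n$ and $\bP^n$ are the affine and the projective space;
$\CO (X)$ is the algebra of regular functions on $X$, and $\CH_0(X)$
is the group of zero-cycles modulo rational equivalence. `Very
general' means outside a countable union of proper closed subsets.

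\medskip

In \cite{Bav}, Bavula compares the algebras
$P_n\subset A_n\subset \mI_n$ through their automorphisms and their
embeddings. He finds the group of automorphisms of $\mI_n$ and proves
that the proper prime factors of $\mI_n$ do not embed in $\mI_n$, the
obstruction being the group of units. The present paper deals with
the basic embedding problem for the middle term of this chain.

\medskip

{\it Problem. Which finitely generated commutative algebras are
subalgebras of Weyl algebras?}

\medskip

In other words, which systems of algebraic relations occur between
commuting differential operators with polynomial coefficients?

Burchnall and Chaundy \cite{BC} showed in 1923 that two commuting
ordinary differential operators are algebraically dependent.
Commutative algebras of ordinary operators with analytic or formal
coefficients were classified by Krichever \cite{Kr}, see also
\cite{Mum}, by means of vector bundles on curves with one point at
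infinity. This classification does not say when the coefficients are
polynomials. In 1968, Dixmier \cite{Dix} found the coordinate ring of
an affine elliptic curve inside $A_1$. Examples of every genus are
due to Mironov \cite{Mir} and Mokhov \cite{Mok}, and Mironov and
Zheglov \cite{MZ} gave infinitely many inequivalent embeddings for
each curve of genus one. Spectral varieties of partial differential
operators are studied in \cite{KP, KOZ}, without the requirement
that the coefficients be polynomials.

A subalgebra of $A_n$ inherits a filtration by finite dimensional
subspaces whose associated graded algebra is a domain. The simplest
commutative algebras of dimension $d$ with such a filtration are the
following ones.

\medskip

{\it Definition}. Let $d\geq 2$, and let $F\in \C [x_0,\ldots ,x_d]$
be a form of degree $e$ such that the hypersurface
$D_F:=\{ F=0\}\subset \bP^d$ is smooth. We put
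$$R_F:=\C [x_0,\ldots ,x_d]/(F-1).$$

The algebra $R_F$ always embeds in $\mI_{d+1}$, and it can embed in a
polynomial algebra only if $e\leq d$ (Proposition \ref{PI}). For the
Weyl algebras the answer lies in between, and it is arithmetic in
nature.

\begin{itemize}
\item (Theorem \ref{MAIN}) {\em Let $F$ be very general. Then $R_F$
embeds in a Weyl algebra iff $e\leq 2d-1$. If $e\geq 2d$ then every
homomorphism $R_F\ra A_n$ has image $\C$.}
\item (Corollary \ref{TERN}) {\em Let $d=2$. Then $R_F$ embeds in a
Weyl algebra iff the line bundle $\CO_{D_F}(1)(-eq)$ is torsion for
some point $q\in D_F$.}
\item (Theorem \ref{SURF}) {\em Let $D$ be a smooth irreducible curve
on a smooth projective surface $\oX$ of Picard number one. Then
$\CO (\oX\backslash D)$ embeds in a Weyl algebra iff some curve on
$\oX$ meets $D$ in exactly one point.}
\end{itemize}

For example, for all $d\geq 2$ and all $e$ there are commuting
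operators with polynomial coefficients whose only relation is
$L_0^e+\cdots +L_d^e=1$ (Corollary \ref{FERM}). For $e\geq 2d$, a
very general perturbation of the form on the left destroys all the
non-scalar solutions.

\medskip

The paper is organized around a necessary condition and a sufficient
condition. The necessary one is proved in Section \ref{OBS}.

\begin{itemize}
\item (Theorem \ref{CHOW}) {\em Let $D$ be an effective ample Cartier
divisor on a projective variety $\oX$. If $\CO (\oX\backslash D)$ has
a homomorphism to a Weyl algebra whose image is not $\C$, then
$D\cdot \gamma =m[q]$ in $\CH_0(D)$ for some effective $1$-cycle
$\gamma$ on $\oX$, some point $q\in D$ and some $m>0$.}
\end{itemize}

For curves, this is the classical fact that there is only one point
at infinity. In higher dimensions it says that, up to rational
equivalence, some curve meets the boundary in a single point.
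Sections \ref{SMOOTH}--\ref{EMB} prove a converse for actual curves
that move in a family.

\begin{itemize}
\item (Theorem \ref{EMBED}) {\em Let $\CC$ be a flat family of
integral projective curves over an affine space, with a section
$\infty$ in the smooth locus. If $\CC\backslash \infty$ dominates an
affine variety $X$, then $\CO (X)$ embeds in a Weyl algebra.}
\end{itemize}

The operators come from a flow of Krichever--Novikov type \cite{KN}
on a space of vector bundles. The point is that, when the rank is
large, this flow lifts to a polynomial vector field on an affine
space. In Section \ref{CRIT}, the two conditions are shown to
coincide in the cases listed above. We do not know whether they
coincide for every smooth ample boundary, so the Problem remains open
in full generality. The number $n$ of variables in our embeddings is
large, and nothing is claimed about its least value.

\section{An obstruction in the Chow group of the boundary}\label{OBS}

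In this section, the Weyl algebra is treated as a `line' over its
subalgebra
$$\Lambda :=\C\langle x_1,\ldots ,x_n,\der_1,\ldots ,\der_{n-1}\rangle .$$
Passing to associated graded modules, as in Quillen's computation of
the $K$-theory of filtered rings \cite{Qu}, turns this line into a
$1$-cycle on the spectral variety. For the intersection
$D\cdot \gamma \in \CH_0(D)$ of a Cartier divisor with a $1$-cycle,
see Chapter 2 of \cite{Ful}.

\begin{theorem}\label{CHOW}
Let $\oX$ be a projective variety, $D$ an effective ample Cartier
divisor on it, and $R:=\CO (\oX\backslash D)$. Suppose that
$\varphi :R\ra A_n$ is a homomorphism with $\varphi (R)\neq \C$. Then
there are an effective $1$-cycle $\gamma$ on $\oX$, a point $q\in D$
and an integer $m>0$ such that
$$D\cdot \gamma =m[q]\;\; \text{in}\;\; \CH_0(D).$$
\end{theorem}

{\it Proof}. Replacing $D$ by a multiple, we may assume that the ring
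$S:=\bigoplus_{a\geq 0}H^0(\oX ,\CO (aD))$ is generated by $S_1$. Let
$u\in S_1$ be the equation of $D$. Then $R=S/(u-1)$, and we regard
$\varphi$ as a map on $S$.

{\it Step 1: a graded module}. Put
$\mu :=\max \{ \deg \varphi (s)\, |\, s\in S_1\}\geq 1$. The group
${\rm Sp}_{2n}(\C )$ acts on $A_n$ and is transitive on
$\C^{2n}\backslash \{ 0\}$. So we may assume that $\der_n^\mu$ occurs
in $\varphi (s)$ for some $s\in S_1$. Let
$E_j:=\bigoplus_{0\leq i<j}\Lambda \der_n^i$. Then
\begin{equation}\label{lead}
\varphi (s)\in c(s)\der_n^\mu +E_\mu \;\;\; (s\in S_1),
\end{equation}
where $c:S_1\ra \C$ is a nonzero linear form with $c(u)=0$. Let
$$M:=\bigoplus_{a\geq 0}M_a,\;\;\; M_a:=E_{(a+1)\mu}.$$
This is a graded $\Lambda \otimes S$-module: $\Lambda$ acts by left
multiplication, and $s\in S_b$ maps $M_a$ to $M_{a+b}$ by right
multiplication by $\varphi (s)$. The element $u$ acts injectively.

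The $\Lambda$-module $(M/uM)_a$ has the basis $\der_n^{a\mu +i}$,
$0\leq i<\mu$. By (\ref{lead}), the index $i$ defines a chain of
submodules of $M/uM$ with $\mu$ factors. Each factor is
$\Lambda [t]$, with $s\in S_1$ acting as $c(s)t$. In particular,
$s\mapsto c(s)t$ defines an epimorphism $S/uS\ra \C [t]$, that is a
point $q\in D$. The module $M/uM$ is finitely generated, hence so is
$M$, by the graded Nakayama Lemma.

{\it Step 2: a curve}. Filter $\Lambda$ by degree and place $S$ in
filtration degree zero. The algebra $P:=\gr \,\Lambda$ is a
polynomial algebra; let $\mK$ be its field of fractions. Choose a
good filtration $\{ F_i\}$ of $M$ by graded $S$-submodules. The
finitely generated graded $\mK\otimes S$-module
$\mK\otimes_P\gr^FM$ defines a coherent sheaf $\CF$ on $\oX_\mK$.
Each $M_a$ is a free $\Lambda$-module of rank $(a+1)\mu$ with a good
filtration, and so
$$\dim_\mK (\mK\otimes_P\gr^FM_a)=(a+1)\mu .$$
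Therefore, the support of $\CF$ has dimension one. Let $\gamma$ be
the effective $1$-cycle of $\CF$.

{\it Step 3: its intersection with $D$}. Let $G$ be the Grothendieck
group of coherent sheaves on $\oX_\mK$ supported on $D_\mK$. Suppose
that $f$ is a map of finitely generated graded $P\otimes S$-modules
whose kernel and cokernel are killed by a power of $u$. Passing to
sheaves as above, put $\chi (f):=[\coker \, f]-[\ker f]\in G$. The
function $\chi$ is additive under composition.

The filtration $F_i':=\{ x\in M\, |\, ux\in F_i\}$ is good, since it
is the one induced on the submodule $uM$, and $F_i\subseteq F_i'$.
Multiplication by $u$ factors as
$$\gr^FM(-1)\stackrel{f}{\longrightarrow}\gr^{F'}M(-1)
\stackrel{f'}{\longrightarrow}\gr^FM,$$
where $f'$ is injective with cokernel $\gr (M/uM)$. The class of an
associated graded module does not depend on the good filtration and
is additive in exact sequences. Hence $\chi (f')=\mu [\CO_q]$, by
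Step 1.

We claim that $\chi (f)=0$. The good filtrations
$F^j_i:=F_i'\cap F_{i+j}$ satisfy $F^0=F$, $F^j=F'$ for $j\gg 0$, and
$F^j_i\subseteq F^{j+1}_i\subseteq F^j_{i+1}$. So the kernel and the
cokernel of the map $\gr^{F^j}M\ra \gr^{F^{j+1}}M$ are both
isomorphic to $\bigoplus_iF_i^{j+1}/F_i^j$. This module is killed by
$u$, as $uF_i'\subseteq F_i$. The claim follows, and
$$\chi (u:\CF (-1)\ra \CF )=\mu [\CO_q].$$

The left hand side is additive in $\CF$. It vanishes for sheaves of
finite length. For a twist of the structure sheaf of an integral
curve $C$, it is the class of the zero-cycle $D\cdot C$, whether or
not $C$ lies in $D_\mK$. Thus $D\cdot \gamma -\mu [q]$ belongs to the
kernel of the map $\CH_0(D_\mK )\ra G$. This kernel is torsion, by
the Riemann--Roch theorem (Section 18.3, \cite{Ful}). After
multiplying $\gamma$ by a positive integer, we obtain the required
equality over $\mK$. It remains to spread the cycle $\gamma$ and the
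rational equivalence over an open subset of $\Spec (P)$, and to
restrict them to a general closed point. $\Box$

\medskip

{\it Remark}. The enveloping algebra of a finite dimensional Lie
algebra embeds in $U({\rm gl}_k)\subset A_{k^2}$ for some $k$. So
Theorem \ref{CHOW} and the negative results of Section \ref{CRIT}
hold for enveloping algebras too.

\section{Smooth morphisms from affine spaces}\label{SMOOTH}

Vector fields lift along smooth morphisms of affine varieties. In
this section, we construct the smooth morphisms that will make our
coefficients polynomial.

\medskip

{\it Definition}. A smooth irreducible variety $Y$ is {\em
accessible} if there is a smooth morphism $\bA^N\ra Y$ for some $N$.
The morphism need not be surjective.

\medskip

Products of $\Ga$-actions are a standard source of surjective
morphisms from affine spaces, see \cite{Arz, Kus}. We have to remove
their critical points.

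\begin{lemma}\label{FLEX}
Let $Y$ be a smooth irreducible variety with finitely many
$\Ga$-actions whose vector fields span $T_yY$ for all $y\in Y$. Then
$Y$ is accessible.
\end{lemma}

{\it Proof}. First, consider the map
$$\theta :\bA^3\ra \bA^2,\;\; (x,t,s)\mapsto (x+sy,\, y),\;\;\;
\text{where}\;\; y:=1+x+x^2t.$$
The form $dy=(1+2xt)dx+x^2dt$ vanishes nowhere. At a point with
$y\neq 0$, the map $\theta$ is submersive because
$\der\theta /\der s=(y,0)$. At a point with $y=0$ we have $x\neq 0$,
and the differentials $dx+s\,dy$ and $dy$ of the two components are
independent. So $\theta$ is smooth and its image misses the origin.

Let $n:=\dim Y\geq 1$, and let $g_1,\ldots ,g_l$ be the actions. Put
$\sigma (t,y):=g_l(t_l)\cdots g_1(t_1)y$ for $t\in \bA^l$. The map
$\sigma (\cdot ,y)$ is submersive at $0$, so its critical set $Z_y$
is a proper closed subset of $\bA^l$. Let $p:=2n+1$, fix $y_0\in Y$,
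and define
$$\Phi :(\bA^l)^{p+1}\ra Y,\;\; (t^{(1)},\ldots ,t^{(p+1)})\mapsto
y_{p+1},\;\;\; \text{where}\;\; y_i:=\sigma (t^{(i)},y_{i-1}).$$
Each $\sigma (t,\cdot )$ is an automorphism. Hence, at a critical
point of $\Phi$, we have $t^{(i)}\in Z_{y_{i-1}}$ for all $i$. The
critical set $Z$ of $\Phi$ therefore has codimension at least $p+1$.

Consider affine linear maps $a:\bA^p\ra \bA^{l(p+1)}$. The map that
sends $(a,x)$ to the $1$-jet $(a(x),da)$ is smooth. The jets with
$a(x)\in Z$ form a set of codimension greater than $p$. Among the
other jets, those for which $d\Phi\circ da$ has rank $n-c$ form a
smooth subvariety of codimension $c(p-n+c)$, and this exceeds $p$ if
$c\geq 2$. By generic smoothness, for general $a$ the critical set
$\Gamma\subset \bA^p$ of $\Phi a$ is either empty or smooth of
dimension $n-1$.

A general linear projection to $\bA^{2n-1}=\bA^{p-2}$ is a closed
embedding on $\Gamma$. After a linear and a triangular change of
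coordinates, we may therefore assume that
$\Gamma\subseteq \bA^{p-2}\times \{ 0\}$. Then
$\Phi a\circ (\id\times \theta ):\bA^{p+1}\ra Y$ is smooth. $\Box$

\begin{corollary}\label{ACC}
\begin{enumerate}
\item The varieties $\bA^N\times \SL_m$ are accessible.
\item If $Y$ is accessible and $Z\subset Y$ is closed of codimension
at least two, then $Y\backslash Z$ is accessible.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. The Lie algebra ${\rm sl}_m$ is spanned by nilpotent
matrices, so Lemma \ref{FLEX} applies.

2. Codimension does not drop under smooth pull-back, so let
$Y=\bA^N$. We use the actions of Gromov and Winkelmann, see
\cite{FKZ}. Let $y\not\in Z$. For a general vector $v$, the
projective line through $y$ in the direction $v$ misses the
projective closure of $Z$. Hence there is a polynomial $h$ that is
constant in the direction $v$, vanishes on $Z$, and has $h(y)\neq 0$.
The $\Ga$-action $x\mapsto x+th(x)v$ preserves $Y\backslash Z$. Such
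actions span the tangent space at $y$, and finitely many of them
suffice for all $y$, by quasi-compactness. $\Box$

\section{A family of vector bundles without cohomology}\label{BUN}

{\it Definition}. A {\em pointed family} is a flat projective
morphism $\pi :\CC\ra S$ onto an affine space $S$ whose fibres are
integral curves, together with a section $\infty$ along which $\pi$
is smooth. We put $\CC^\circ :=\CC\backslash \infty$. This scheme is
affine, since the divisor $\infty$ is relatively ample.

\medskip

In this section, a pointed family of arithmetic genus $g$ is fixed.
Its fibres may be singular away from $\infty$. For $Y\ra S$, let
$\CC_Y:=\CC\times_SY$, and let $C_y$ be the fibre over $y$. By
$\End\,\CE$ and $\End_0\,\CE$ we mean the sheaves of all and of
traceless endomorphisms of a vector bundle $\CE$. The
Quillen--Suslin theorem, that vector bundles on affine spaces are
trivial, is used freely.

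\begin{proposition}\label{FAM}
There are an affine space $Y$, a smooth morphism $Y\ra S$ and a
vector bundle $\CE$ of rank at least two on $\CC_Y$ such that, for
all closed points $y\in Y$,
\begin{enumerate}
\item $H^0(C_y,\CE_y)=H^1(C_y,\CE_y)=0$, and
\item the Kodaira--Spencer map $T_y(Y/S)\ra H^1(C_y,\End\,\CE_y)$ has
image $H^1(C_y,\End_0\,\CE_y)$.
\end{enumerate}
\end{proposition}

The proof is given after two lemmas.

\medskip

{\bf The space of extensions}. Put
$$m:=3g+1,\;\; r:=m^2+(m+1)m^m+2,\;\;
L_1:=\CO ((g-1-m)\infty ),\;\; L_2:=\CO ((g-1+m)\infty ).$$
On each fibre, $h^0(L_1)=h^1(L_2)=0$ and $h^1(L_1)=h^0(L_2)=m$. Let
$E\ra S$ be the total space of the vector bundle
$R^1\pi_*\CO (-2m\infty )\otimes M_r(\C )$. On $\CC_E$ there is the
tautological extension
\begin{equation}\label{ext}
0\ra L_1^{\oplus r}\ra \CE \ra L_2^{\oplus r}\ra 0.
\end{equation}
For $\xi\in E$, the bundle $\CE_\xi$ has no cohomology iff the
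connecting map $H(\xi ):H^0(L_2)^r\ra H^1(L_1)^r$ is bijective.
Trivialize $\pi_*L_2$ and $R^1\pi_*L_1$, and put
$\tau (\xi ):=\det H(\xi )$. The function $\tau$ is homogeneous of
degree $mr$ on the fibres of $E$.

For a fibre $C$ with dualizing sheaf $\omega$, which is torsion-free
of rank one, let
$$U:=H^0(L_2),\;\;\; U':=H^0(\omega\otimes L_1^{-1})=H^1(L_1)^*,\;\;\;
Q:=H^0(\omega (2m\infty )).$$
There is a multiplication $U\times U'\ra Q$. The columns
$\xi_1,\ldots ,\xi_r$ of $\xi$ are linear forms on $Q^r$, and
$$\langle H(\xi )(u_1,\ldots ,u_r),\, n\rangle
=\sum_{i=1}^r\xi_i(u_in),\;\;\; u_i\in U,\; n\in (U')^r.$$
Write $\xi =(v,b)$, where $v:=\xi_1$ and $b:=(\xi_2,\ldots ,\xi_r)$.
Let $B\ra S$ be the vector bundle of all $b$. The part
$H_b:U^{r-1}\ra H^1(L_1)^r$ of $H(\xi )$ depends only on $b$, and the
first column induces a map $Z_b(v):U\ra \coker \, H_b$. Let
$B^\circ\subseteq B$ be the open set where $H_b$ is injective and the
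linear map $v\mapsto Z_b(v)$ is onto $\Hom (U,\coker \, H_b)$.

\begin{lemma}\label{COD1}
The set $B\backslash B^\circ$ has codimension at least two in $B$.
\end{lemma}

{\it Proof}. It suffices to prove this over each point of $S$. The
dual of $\coker \, H_b$ is
$$N_b:=\{ n\in (U')^r\, |\, \xi_i(Un)=0\;\; \text{for}\;\;
i=2,\ldots ,r\},\;\;\; \dim N_b\geq m.$$
For a subspace $N\subseteq (U')^r$, the inclusion $N\subseteq N_b$
imposes exactly $(r-1)\dim (UN)$ linear conditions on $b$.

Suppose that $\dim N_b=m$ and that a basis of $N_b$ is linearly
independent over the function field $\C (C)$. Then
$U\otimes N_b\ra Q^r$ is injective, and $b\in B^\circ$ by duality.
So, for $b\not\in B^\circ$, one of the following two cases occurs.

(i) {\em $N_b$ contains $m+1$ elements that are independent over}
$\C (C)$. Their span $N$ has $\dim (UN)=m(m+1)$, and it varies in a
Grassmannian of dimension $(m+1)(mr-m-1)$. Such $b$ lie in
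codimension at least
$$(r-1)m(m+1)-(m+1)(mr-m-1)=m+1\geq 2.$$

(ii) {\em $N_b$ contains elements $n_1,\ldots ,n_j$, where
$2\leq j\leq m+1$, that are independent over $\C$ and minimally
dependent over} $\C (C)$. The relation $\sum c_in_i=0$ is unique up
to a factor, all $c_i$ are nonzero, and some ratio $c_i/c_k$ is not
constant. Identify $U'$ with a subspace of $\C (C)$. By Cramer's
rule, the $c_i$ can be taken in the span of the products of $j-1$
elements of $U'$. So $c=(c_i)$ depends on at most $jm^m$ parameters.

A non-constant function cannot preserve the finite dimensional space
$U'$, hence $\dim \sum c_iU'\geq m+1$. For fixed $c$, the tuples
$(n_i)$ therefore depend on at most $r(mj-m-1)$ parameters. On the
other hand, let $N$ be the $\C$-span of the $n_i$. The kernel of the
map $U^j\ra UN$, $(u_i)\mapsto \sum u_in_i$, consists of rational
multiples of $c$, and so it injects into the first copy of $U$. Thus
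$\dim (UN)\geq mj-m$. Such $b$ lie in codimension at least
$$(r-1)(mj-m)-r(mj-m-1)-jm^m=r-m(j-1)-jm^m\geq 2.\;\;\; \Box$$

The Kodaira--Spencer map of the family (\ref{ext}) along the fibres
of $E\ra S$ is the natural map
$$\kappa_\xi :H^1({\cal H}om(L_2^{\oplus r},L_1^{\oplus r}))\ra
H^1(\End_0\,\CE_\xi )\subseteq H^1(\End\,\CE_\xi ).$$
Let $E^\circ\subseteq E$ be the set of all $\xi$ for which its image
is $H^1(\End_0\,\CE_\xi )$. This set is stable under scaling. It is
open, because $H^1$ commutes with base change on a family of curves.

\begin{lemma}\label{COD2}
The set $E\backslash E^\circ$ has codimension at least two in $E$.
\end{lemma}

{\it Proof}. Again, we work on one fibre $C$. By Serre duality, the
annihilator of the image of $\kappa_\xi$ consists of the maps
$\psi :\CE_\xi\ra \CE_\xi\otimes \omega$ that take $L_1^{\oplus r}$
into $L_1^{\oplus r}\otimes\omega$. Such a map induces elements
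$\alpha ,\beta \in H^0(\omega )\otimes M_r(\C )$ on the subbundle and
on the quotient, and
\begin{equation}\label{ab}
\alpha\xi =\xi\beta \;\; \text{in}\;\;
H^1(\omega (-2m\infty ))\otimes M_r(\C )=
H^0(\CO (2m\infty ))^*\otimes M_r(\C ).
\end{equation}
Call the pair $(\alpha ,\beta )$ {\em trivial} if
$\alpha =\beta =\eta\otimes 1$ for some $\eta\in H^0(\omega )$. In
that case $\psi =\eta\cdot \id$, since $H^0(\omega (-2m\infty ))=0$.
So each $\xi\not\in E^\circ$ satisfies (\ref{ab}) for a non-trivial
pair.

We need two facts about matrices $a,b\in M_r(\C )$. Let $\nu (a,b)$
be the rank of the map $X\mapsto aX-Xb$ on $M_r(\C )$. Let
$a_{\lambda ,i}$ be the number of Jordan blocks of $a$ with
eigenvalue $\lambda$ and size at least $i$, and similarly for $b$.
Then
$$\sum a_{\lambda ,i}=\sum b_{\lambda ,i}=r,\;\;\;
r^2-\nu (a,b)=\sum a_{\lambda ,i}b_{\lambda ,i}.$$
First, $\nu (a,b)\geq r$ unless $a=b$ is a scalar, because a
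non-scalar matrix has all $a_{\lambda ,i}\leq r-1$. Second,
$\nu (a,a)+\nu (b,b)\leq 2\nu (a,b)$, and the left hand side is the
sum of the dimensions of the two conjugacy classes. Allowing for the
eigenvalues, we see that the pairs with $\nu (a,b)\leq k$ form a set
of dimension at most $2k+2r$.

For a non-trivial pair $(\alpha ,\beta )$, let $k$ be the maximum of
$\nu (\alpha (c),\beta (c))$ over the smooth points $c\in C$. It is
attained at a general point, and $k\geq r$. A section of $\omega$ is
determined by its values at $g$ fixed general points. So the pairs
with a given $k$ depend on at most $g(2k+2r)\leq 4gk$ parameters.

Now fix such a pair. We have $h:=h^0(\CO (2m\infty ))=5g+3$. For
general points $c_1,\ldots ,c_h$, the evaluations ${\rm ev}_{c_i}$
are linearly independent on $H^0(\CO (2m\infty ))$. If
$\xi =\sum {\rm ev}_{c_i}\otimes X_i\in Q^*\otimes M_r(\C )$ then
$$\alpha\xi -\xi\beta =\sum {\rm ev}_{c_i}\otimes
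(\alpha (c_i)X_i-X_i\beta (c_i)).$$
Hence (\ref{ab}) imposes at least $hk$ linear conditions on $\xi$.
The corresponding $\xi$ lie in codimension at least
$hk-4gk=(g+3)k\geq 2$. $\Box$

\medskip

{\it Proof of Proposition \ref{FAM}}. Let
$Y_1:=\{ (v,b)\in E\, |\, b\in B^\circ ,\; \tau (v,b)=1\}$. The
variety $B$ is an affine space. By Lemma \ref{COD1} and Corollary
\ref{ACC}.(2), there is a smooth morphism $\bA^N\ra B^\circ$. Over
$\bA^N$, the rank $m$ bundle $\coker \, H_b$ is trivial, the
surjection $v\mapsto Z_b(v)$ splits and its kernel is a trivial
bundle, and $\tau (v,b)$ is a nonzero constant times $\det Z_b(v)$.
Therefore,
$$Y_1\times_{B^\circ}\bA^N\simeq \bA^{N'}\times \SL_m.$$
The same description, applied locally on $B^\circ$, shows that $Y_1$
is irreducible and smooth over $S$. By Corollary \ref{ACC}.(1), the
variety $Y_1$ is accessible.

The scaling map $\C^*\times Y_1\ra E$ is \'etale. By Lemma
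\ref{COD2}, the set $Y_1\backslash E^\circ$ thus has codimension at
least two in $Y_1$. By Corollary \ref{ACC}.(2), there is a smooth
morphism from an affine space $Y$ to $Y_1\cap E^\circ$. We pull $\CE$
back along it.

Statement 1 holds because $\tau =1$. At $\xi\in Y_1\cap E^\circ$ we
have $T_\xi (E/S)=T_\xi (Y_1/S)\oplus \C\xi$. Moreover,
$\kappa_\xi (\xi )=0$, since the family $\CE_{\lambda\xi}$,
$\lambda\in\C^*$, is trivial. So statement 2 holds on
$Y_1\cap E^\circ$, and it is preserved by smooth base change. $\Box$

\section{The embedding theorem}\label{EMB}

In this section, the bundle of Proposition \ref{FAM} is given a
connection with a pole at $\infty$. The connection makes its module
of sections a free module of rank one over a ring of differential
operators. The shape of the pole is that of \cite{Kr, KN}.

\begin{theorem}\label{EMBED}
For each pointed family $\CC\ra S$, the algebra $R:=\CO (\CC^\circ )$
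embeds in a Weyl algebra. Hence so does $\CO (X)$, for each affine
variety $X$ that admits a dominant morphism $\CC^\circ\ra X$.
\end{theorem}

{\it Proof}. Let $Y$ and $\CE$ be as in Proposition \ref{FAM}, and
let $\rho\geq 2$ be the rank of $\CE$. Put
$$K:=\CO (Y),\;\;\; W_j:=H^0(\CC_Y,\CE (j\infty )),\;\;\;
W:=\bigcup_{j\geq 0}W_j=H^0(\CC_Y^\circ ,\CE ).$$
By Proposition \ref{FAM}.(1), $W_0=0$ and
$H^1(\CC_Y,\CE (j\infty ))=0$ for $j\geq 0$. So
$W_j/W_{j-1}\simeq \CE (j\infty )|_\infty$ for $j\geq 1$. We
trivialize the line bundle $\CO (\infty )|_\infty$ on $S$. This
identifies each $W_j/W_{j-1}$ with $W_1$, which is a free $K$-module
of rank $\rho$.

{\it Step 1: connections with a prescribed pole}. An
$\CO (S)$-linear derivation $\delta$ of $K$ extends to a derivation
of $\CO_{\CC_Y}$ that kills $\CO_\CC$. A {\em $\delta$-connection} is
an additive map $\nabla$ on sections of $\CE$ such that
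$\nabla (fw)=\delta (f)w+f\nabla w$. Such maps exist locally, and
their differences represent the Kodaira--Spencer class of $\delta$.
By Proposition \ref{FAM}.(2) and the Nakayama Lemma, each element of
$H^1(\CC_Y,\End_0\,\CE )$ is the class of some $\delta$.

Let $p$ be a traceless endomorphism of $W_1$. It is a section of
$(\End_0\,\CE )(\infty )|_\infty$, so it has a coboundary in
$H^1(\CC_Y,\End_0\,\CE )$. Choose $\delta$ whose class cancels this
coboundary. Then the sums of local $\delta$-connections and local
lifts of $p$ can be corrected by regular endomorphisms so that they
glue. We obtain a global $\delta$-connection
$\nabla :\CE\ra \CE (\infty )$ with polar part $p$. It acts
$R$-linearly on $W$, maps $W_j$ to $W_{j+1}$, and induces the map
$p:W_j/W_{j-1}\ra W_{j+1}/W_j$.

{\it Step 2: a cyclic frame}. Fix a basis $\varepsilon$ of $W_1$, and
pull everything back to $Y':=Y\times \SL_\rho$. Step 1 applies
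equally over $Y'$. Let ${\bf g}$ be the tautological matrix, and
consider the basis $w=(w_1,\ldots ,w_\rho ):=\varepsilon {\bf g}$ of
$W_1$. Apply Step 1 to the nilpotent endomorphism
$$p:w_\rho\mapsto w_1,\;\;\; w_i\mapsto 0\;\; (i<\rho ).$$
Then $\nabla w_i\in W_1$ for $i<\rho$.

For a matrix $a\in {\rm sl}_\rho (\CO (Y'))$, let $\delta_a$ be the
$\CO (Y)$-linear derivation with $\delta_a({\bf g})={\bf g}a$. Since
$\CE$ comes from $\CC_Y$, it has a $\delta_a$-connection $\nabla_a$
without poles that kills $\varepsilon$. It satisfies $\nabla_aw=wa$.
The first $\rho -1$ columns of a traceless matrix are arbitrary. So,
after adding a suitable pair $(\delta_a,\nabla_a)$ to
$(\delta ,\nabla )$, we have
\begin{equation}\label{cyc}
\nabla w_i=w_{i+1}\;\;\; (1\leq i<\rho ),
\end{equation}
and the polar part is still $p$.

By Corollary \ref{ACC}.(1), there is a smooth morphism
$\bA^N\ra Y'$. Both varieties are affine, so $\delta$ lifts to a
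derivation of $P_N$. We pull back once more and extend $\nabla$ by
the Leibniz rule. From now on, $K=P_N$ and $Y=\bA^N$.

{\it Step 3: the elements $\nabla^kw_1$, $k\geq 0$, are a $K$-basis
of $W$}. Near a point of $\infty$, let $t\in \CO_\CC$ be a local
equation of $\infty$ that agrees with the chosen trivialization. The
sections $w_1,\ldots ,w_\rho$ form a local basis of $\CE (\infty )$.
Put
$$f_{j\rho +i}:=t^{-j}w_i\;\; (j\in \Z ,\; 1\leq i\leq \rho ),\;\;\;
\CV_k:=\sum_{l\leq k}\CO_{\CC_Y}f_l.$$
The operator $\nabla$ commutes with $t$, and
$\nabla w_\rho\in t^{-1}w_1+\CE (\infty )$. Together with
(\ref{cyc}), this gives $\nabla f_k\in f_{k+1}+\CV_k$ and
$\nabla \CV_k\subseteq \CV_{k+1}$ for all $k$. By induction,
$\nabla^kw_1\in f_{k+1}+\CV_k$. So, for each $j\geq 0$, the elements
$\nabla^{j\rho}w_1,\ldots ,\nabla^{j\rho +\rho -1}w_1$ lie in
$W_{j+1}$, and their images in $W_{j+1}/W_j\simeq W_1$ differ from
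the basis $w$ by a unitriangular matrix. This proves Step 3.

{\it Step 4: the operators}. By Step 3, $W$ is a free left module
with generator $w_1$ over the Ore extension $K[\der ;\delta ]$, where
$\der$ acts as $\nabla$. The action of $R$ commutes with this
structure. Define $L_f\in K[\der ;\delta ]$ by $fw_1=L_fw_1$ for
$f\in R$. The map $f\mapsto L_f$ is an anti-homomorphism, hence a
homomorphism because $R$ is commutative. If $L_f=0$ then $f$ kills
$W$, so $f$ vanishes in $R\otimes_{\CO (S)}K$. Then $f=0$, since $R$
is flat over $\CO (S)$ and $\CO (S)\subseteq K$. Finally,
$K[\der ;\delta ]$ embeds in $A_{N+1}$ by
$\der\mapsto \delta +\der_{N+1}$. $\Box$

\section{Criteria of embeddability}\label{CRIT}

In this section, Theorems \ref{CHOW} and \ref{EMBED} are combined to
prove the criteria stated in the Introduction.

\medskip

{\bf Surfaces}.

\begin{lemma}\label{PENC}
Let $D$ be a smooth irreducible ample curve on a smooth projective
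surface $\oX$. Suppose that $L|_D\simeq \CO_D(mq)$ for an ample line
bundle $L$ on $\oX$ and a point $q\in D$. Then some curve on $\oX$
meets $D$ only at $q$, and $\CO (\oX\backslash D)$ embeds in a Weyl
algebra.
\end{lemma}

{\it Proof}. Replacing $L$ by a power, we may assume that
$H^1(L(-D))=0$ and that $L(-D)$ is very ample. Then some
$s\in H^0(L)$ cuts out the divisor $mq$ on $D$. Let $u$ be the
equation of $D$. Choose nonzero sections $g_0,g_1$ of $L(-D)$ with
$g_0(q)\neq 0$ and $g_1(q)=0$. Replacing $s$ by $s+ug_0$ if
necessary, we may assume that $ds(q)\neq 0$.

Each curve $C_\lambda :=\{ s+\lambda ug_1=0\}$, $\lambda\in \bA^1$,
is smooth at $q$ and meets $D$ only there. Since $D$ is ample, all
components of $C_\lambda$ pass through $q$. So $C_\lambda$ is
irreducible and generically reduced. Being a divisor on a smooth
surface, it is integral. These curves form a pointed family $\CC$,
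and $\CC^\circ$ dominates $\oX\backslash D$. Now apply Theorem
\ref{EMBED}. $\Box$

\begin{theorem}\label{SURF}
Let $\oX$ be a smooth projective surface of Picard number one, $D$ a
smooth irreducible curve on it, and $R:=\CO (\oX\backslash D)$. The
following statements are equivalent.
\begin{enumerate}
\item The algebra $R$ embeds in a Weyl algebra.
\item Some homomorphism from $R$ to a Weyl algebra has image other
than $\C$.
\item For some $q\in D$ and $m>0$, the line bundle $\CO_D(mq)$
extends to $\oX$.
\item Some curve on $\oX$ meets $D$ in exactly one point.
\end{enumerate}
\end{theorem}

{\it Proof}. The divisor $D$ is ample, and so is each line bundle on
$\oX$ that has positive degree on $D$. The implications
$(1\Rightarrow 2)$ and $(4\Rightarrow 3)$ are clear,
$(2\Rightarrow 3)$ is Theorem \ref{CHOW}, and $(3\Rightarrow 1,4)$ is
Lemma \ref{PENC}. $\Box$

\medskip

{\bf The algebras $R_F$}. Let $h_F\in \CH_0(D_F)$ be the class of the
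intersection of $D_F$ with a line. We call $q\in D_F$ a {\em torsion
point} if $e[q]-h_F$ is a torsion element of $\CH_0(D_F)$.

\begin{proposition}\label{RF}
\begin{enumerate}
\item If $D_F$ has no torsion point, then every homomorphism
$R_F\ra A_n$ has image $\C$.
\item If some line meets $D_F$ in exactly one point, then $R_F$
embeds in a Weyl algebra.
\end{enumerate}
\end{proposition}

{\it Proof}. 1. The algebra $R_F$ is integral over its subalgebra
$\CO (\bP^d\backslash D_F)$, and the elements of $A_n$ that are
algebraic over $\C$ are scalars. So a homomorphism that is not scalar
on $R_F$ is not scalar on this subalgebra. Apply Theorem \ref{CHOW}
to $\oX =\bP^d$. The cycle $\gamma$ is rationally equivalent to $a$
times a line, so $ah_F=m[q]$ with $m>0$. Comparing degrees gives
$m=ae$, and $q$ is a torsion point.

2. The case $e=1$ is clear, so let $e\geq 2$. Then the line is
tangent to $D_F$. Choose coordinates in which the point is
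$(1:0:\cdots :0)$, the line is $x_2=\cdots =x_d=0$, and the tangent
hyperplane is $x_2=0$. For $(\lambda ,s_3,\ldots ,s_d)\in \bA^{d-1}$,
consider the subscheme of $\bP^3$, with coordinates
$(x_0:x_1:x_2:z)$, given by
$$z^e=F(x_0,x_1,x_2,s_3x_2,\ldots ,s_dx_2),\;\;\;
z(x_0+\lambda x_1)=x_2^2.$$
It meets the plane $z=0$ only at the point $\infty :=(1:0:0:0)$. So
it is a complete intersection curve, and all its components pass
through $\infty$. The linear terms of the two equations at $\infty$
are nonzero multiples of $x_2$ and $z$. Hence the curve is smooth at
$\infty$, and therefore integral. We obtain a pointed family $\CC$
over $\bA^{d-1}$. The morphism
$$\CC^\circ\ra \Spec (R_F),\;\;\;
(x_0:x_1:x_2:z)\mapsto z^{-1}(x_0,x_1,x_2,s_3x_2,\ldots ,s_dx_2),$$
reaches every point with $x_1x_2\neq 0$. Now apply Theorem
\ref{EMBED}. $\Box$

\begin{corollary}\label{TERN}
Let $d=2$. The algebra $R_F$ embeds in a Weyl algebra iff the curve
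$D_F$ has a torsion point.
\end{corollary}

{\it Proof}. Necessity is Proposition \ref{RF}.(1). For sufficiency,
apply Lemma \ref{PENC} to the smooth surface $z^e=F$ in $\bP^3$, its
plane section $z=0$, and a power of $\CO (1)$. $\Box$

\begin{corollary}\label{FERM}
For all $d\geq 2$ and $e\geq 1$, the algebra
$\C [x_0,\ldots ,x_d]/(x_0^e+\cdots +x_d^e-1)$ embeds in a Weyl
algebra.
\end{corollary}

{\it Proof}. Apply Proposition \ref{RF}.(2) to the line
$x_2=\zeta x_0$, $x_3=\cdots =x_d=0$, where $\zeta^e=-1$. $\Box$

\medskip

The next lemma is not new. Its first statement is classical. Its
second statement is proved by the method of Voisin \cite{Voi}; for a
stronger result, see Chen, Lewis and Sheng \cite{CLS}. We include
short proofs of what is needed here.

\begin{lemma}\label{HYP}
\begin{enumerate}
\item If $e\leq 2d-1$ and $F$ is general, then some line meets $D_F$
in exactly one point.
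\item If $e\geq 2d$ and $F$ is very general, then $D_F$ has no
torsion point.
\end{enumerate}
\end{lemma}

{\it Proof}. Let $V$ be the space of forms of degree $e$, and let
$N:=\dim V$.

1. Let $\ell$ be the line $x_2=\cdots =x_d=0$, and let $V'$ be the
set of forms whose restriction to $\ell$ is a nonzero multiple of
$x_1^e$. We have to show that the action map
$\GL_{d+1}\times V'\ra V$ is dominant. Its differential at $(1,F)$ is
onto if $x_1^e$ and the restrictions to $\ell$ of the forms
$x_j\der F/\der x_i$ span all binary forms of degree $e$. Take
$$F=x_1^e+\sum_k x_{k+2}\,x_0^{e-1-2k}x_1^{2k},\;\;\;
0\leq k\leq d-2,\;\; 2k\leq e-1.$$
The derivatives with $i\geq 2$ give the monomials $x_0^{e-l}x_1^l$
for all $l\leq e-2$, because $e-2\leq 2d-3$. The derivative with
$i=1$ gives $x_0x_1^{e-1}$.

2. Let $V^\circ\subset V$ be the set of nonsingular forms, and let
$\CD\subset V^\circ\times \bP^d$ be the universal hypersurface. The
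pairs $(F,q)$ with $q$ a torsion point form a countable union of
subvarieties of $\CD$, and this union is stable under $\GL_{d+1}$.
Suppose that one of the subvarieties dominates $V^\circ$. Its
$\GL_{d+1}$-orbit dominates $\bP^d$ as well. So the orbit contains a
smooth locally closed subvariety $T$ of dimension $N$ that is \'etale
over $V^\circ$ and smooth over $\bP^d$.

Let $\sigma :T\ra \CD_T:=\CD\times_{V^\circ}T$ be the tautological
section, and let $Z\subset \CD_T$ be cut out by a fixed general line
in $\bP^d$. The cycle $e\,\sigma (T)-Z$ is torsion on every fibre.
After shrinking $T$, we may assume that $Z$ is \'etale over $T$ and
that this cycle is torsion in the Chow group of $\CD_T$ (Theorem
10.19, \cite{VoiB}). Its class in $H^{d-1}(\CD_T,\Omega^{d-1})$ then
vanishes. Multiplying the class by a regular $N$-form $\alpha$ on
$\CD$ and integrating along the fibres, we get
\begin{equation}\label{trace}
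e\,\sigma^*\alpha ={\rm Tr}_{Z/T}(\alpha |_Z).
\end{equation}

For $P\in V$, let $\der_P$ be the corresponding constant vector field
on $V$. For forms $G$ of degree $e-1$, the expressions
\begin{equation}\label{vf}
x_j\der_{x_kG}-x_k\der_{x_jG}
\end{equation}
are sections of $T_\CD\otimes \CO (1)$. At a point $(F,q)$ they span
the space $\{ P\in V\, |\, P(q)=0\}$, which is the tangent space to
the fibre of $\CD\ra \bP^d$. Since $T$ is smooth over $\bP^d$, there
are $d-1$ fields $v_1,\ldots ,v_{d-1}$ of the form (\ref{vf}) that
span the normal space to $T$ in $\CD$ at a chosen point $(F,q)\in T$.

The canonical bundle of $\CD$ is $\CO (e-d-1)$, so
$$\Omega^N_\CD\simeq {\textstyle\bigwedge^{d-1}}(T_\CD\otimes \CO (1))
\otimes \CO (e-2d).$$
As $e\geq 2d$, there is a form $G'$ of degree $e-2d$ with
$G'(q)\neq 0$. Let $\alpha$ correspond to
$G'\, v_1\wedge \cdots \wedge v_{d-1}$. Then $\sigma^*\alpha\neq 0$.
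But the fields $v_i$ do not move the point of $\bP^d$, so they are
tangent to $Z$, and $\alpha |_Z=0$. This contradicts (\ref{trace}).
$\Box$

\begin{theorem}\label{MAIN}
Let $d\geq 2$, and let $F$ be a very general form of degree $e$ in
$d+1$ variables.
\begin{enumerate}
\item If $e\leq 2d-1$ then, for some $n$, there are commuting
elements $L_0,\ldots ,L_d\in A_n$ whose ideal of relations is
generated by $F-1$.
\item If $e\geq 2d$ then, for every $n$, all commuting elements
$L_0,\ldots ,L_d\in A_n$ with $F(L_0,\ldots ,L_d)=1$ are scalars.
\end{enumerate}
\end{theorem}

{\it Proof}. Statement 1 follows from Lemma \ref{HYP}.(1) and
Proposition \ref{RF}.(2). Statement 2 follows from Lemma
\ref{HYP}.(2) and Proposition \ref{RF}.(1). $\Box$

\medskip

{\bf Comparison with $P_n$ and $\mI_n$}.

\begin{proposition}\label{PI}
\begin{enumerate}
\item If $R_F$ embeds in a polynomial algebra then $e\leq d$.
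\item Each algebra $R_F$ embeds in $\mI_{d+1}$.
\end{enumerate}
\end{proposition}

{\it Proof}. 1. Restriction to a general affine subspace turns an
embedding into a dominant morphism $\bA^d\ra \bP^d\backslash D_F$. If
$e\geq d+1$, the target has a nonzero $d$-form with logarithmic poles
at infinity. Its pull-back is a nonzero logarithmic $d$-form on
$\bA^d$, and there is no such form.

2. The algebra $R_F$ is smooth. So it is a projective, hence free,
module of some rank $k$ over a Noether normalization $P_d$. This
gives an embedding $f\mapsto (f_{ij})_{0\leq i,j<k}$ of $R_F$ in
$M_k(P_d)$. Let $\epsilon :R_F\ra \C$ be any homomorphism. The
elements $e_{ij}:=\int^i\der^j-\int^{i+1}\der^{j+1}$ of $\mI_1$ are
matrix units, \cite{Bav}. The required embedding in
$\mI_d\otimes \mI_1=\mI_{d+1}$ is
$$f\mapsto \sum_{i,j<k}f_{ij}\otimes e_{ij}
+\epsilon (f)\otimes \Big(1-\sum_{i<k}e_{ii}\Big).\;\;\; \Box$$

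{\it Question. Let $d\geq 3$, and suppose that $D_F$ has a torsion
point. Does $R_F$ embed in a Weyl algebra?}

\medskip

By Proposition \ref{RF}.(1), a positive answer would extend Corollary
\ref{TERN} to all nonsingular forms.

\end{document}
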